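\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\Near}{\mathcal N}
\newcommand{\Far}{\mathcal N^{c}}
\newcommand{\Err}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Cs}{C_{\mathrm{switch}}}
\newcommand{\Kmod}{K_{\mathrm{mod}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}

\title{Spectral pivots and optimal separation in continuous sparse regularisation, with application to mixtures}
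\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Castro, Gribonval and Jouvin proved error bounds for the Beurling-LASSO (BLASSO) when some pivot kernel satisfies a local positive curvature (LPC) assumption. For $s$ spikes in dimension $d$, observed at frequencies in $[-1/\tau,1/\tau]^d$, their result requires a separation of order $\tau s^{1/4}d^{7/4}$. We replace the LPC by a single eigenvalue condition. If the pivot is the $N$th power of a normalised kernel, it suffices that the Gram matrix of this kernel at the spikes has smallest eigenvalue larger than $2/N$. No smoothness is needed, the constants are dimension-free, and the conclusions are stronger. The threshold is exact for $N=3$ and sharp within a factor $\log 2$ for every $N$. As a consequence, a separation larger than $6\pi\tau\sqrt d$ suffices for any number of spikes. This order is optimal, since no estimator is stable below $\frac34\tau\sqrt d$. We apply the results to mixture models.
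\end{abstract}

\section{Introduction}

The Beurling-LASSO estimates a finite sum of Dirac masses from noisy linear measurements by penalising least squares with the total variation norm \citep{DG,CF}. Its analysis rests on dual certificates. These are functions in the range of the adjoint measurement operator that interpolate the signs of the spikes and are smaller than one in modulus elsewhere. The usual construction interpolates with a kernel and its gradient, and then treats the interaction between spikes as a perturbation. \citet{PKP} collected the hypotheses of this argument in the local positive curvature assumption (LPC).

The main theorem of \citet{DGJ} shows that the LPC need only hold for a \emph{pivot} kernel whose reproducing kernel Hilbert space (RKHS) embeds in that of the model. One must still verify the LPC for the pivot, which involves three derivatives and sums of absolute values over all spikes. For low-pass measurements in dimension $d$, the resulting separation either grows with the number $s$ of spikes or is exponential in $d$ \citep[Section~2]{PKP}. This paper gives a different construction of certificates and determines the correct order of the separation.

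\subsection{Main contributions}

\paragraph{A spectral criterion}
Let the pivot be $K=k^N$, where $k$ is a normalised kernel of positive type. The four LPC kernels listed by \citet[Table~1]{DGJ} are all of this form. Theorem~\ref{thm:main} gives their error bounds as soon as the Gram matrix of $k$ at the spikes has smallest eigenvalue larger than $2/N$. The certificates are explicit products of Lagrange functions.

\paragraph{Stronger error bounds}
The bound that was known for each near region holds for the sum over all near regions. We also control local first moments. Barycentres are then accurate to first order in the noise level, whereas the effective near regions shrink like its square root.

\paragraph{Optimal separation}
A short positivity argument verifies the criterion and gives Table~\ref{tab}. The first row is optimal up to an absolute factor among all estimators (Theorem~\ref{thm:lower}). We also show that the sinc-4 pivot satisfies the LPC itself at a separation of order $\sqrt d$ (Theorem~\ref{thm:sinc}).

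\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Kernel & Earlier order & Reference & This paper\\
\midrule
Low-pass on $\R^d$ & $\tau s^{1/4}d^{7/4}$ & \citet{DGJ} & $6\pi\tau\sqrt d$\\
Low-pass on the torus & $s^{1/4}d^{1/2}/f_c$ & \citet{PKP} & $3\sqrt d/f_c$\\
Gaussian & $\sqrt{\log s}$ & \citet{PKP} & $O(\sqrt{\min(d,\log s)})$\\
Laplace transform & $d+\log(d^{3/2}s)$ & \citet{PKP} & $O(\sqrt d)$\\
\bottomrule
\end{tabular}
\caption{Separations above which BLASSO error bounds hold for arbitrary signs.}
\label{tab}
\end{table}

\subsection{Related works}

In dimensions one and two, separations independent of $s$, with better numerical constants than ours, are due to \citet{CF} and \citet{FG}. Our passage from certificates to error bounds is the Bregman divergence argument of \citet{ADG}, \citet{PKP} and \citet{DGJ}. Local first moments were controlled for one-dimensional Fourier data by \citet{TBR}. \citet{GDM} use a semi-distance adapted to the kernel within an LPC analysis, and obtain nearly parametric rates for exact minimisers once the sample is large enough. For third-order tensors, \citet{TS} construct certificates under an incoherence condition on the factors.

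Lower bounds on Fourier Gram matrices go back to \citet{Ing}; see \citet{KMPO} and \citet{Li} for the multivariate case. Such bounds concern least squares on a known support, and Theorem~\ref{thm:main} turns them into BLASSO guarantees. Other estimators for high-dimensional Fourier data are studied by \citet{HK} and \citet{QG}.

Several of our tools are classical. Squared Lagrange functions appear in Hermite--Fej\'er interpolation. The dilation used to bound the norm of the certificates is that of unambiguous state discrimination \citep{Che}. Lemma~\ref{lem:gram} adapts the positivity arguments of \citet{Ing} and \citet{CE}, and Theorem~\ref{thm:lower} is a form of the density obstruction of \citet{Lan}.

\subsection*{Outline}
Section~\ref{sec:sota} recalls the setting and the result to be improved. Section~\ref{sec:mix} describes the consequences for mixtures. Section~\ref{sec:main} states the general results and discusses their sharpness. The proofs are in the appendix.

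\section{State of the art on BLASSO error bounds}\label{sec:sota}

\subsection{Model kernel, near minimisers and kernel switch}

Let $\X$ be a compact metric space, $\mathcal F$ a real Hilbert space and $\varphi:\X\to\mathcal F$ a continuous map. For a finite signed measure $\mu$ on $\X$, put $F\mu=\int\varphi\diff\mu$. The model kernel is $\Kmod(x,x')=\langle\varphi(x),\varphi(x')\rangle$. The target and the observation $y\in\mathcal F$ satisfy
\[
\mu^0=\sum_{j=1}^s a_j\delta_{x_j},\qquad \|y-F\mu^0\|\le\gamma,\qquad\gamma>0 .
\]
We call $\mu$ a \emph{near minimiser} if $J_\kappa(\mu)\le J_\kappa(\mu^0)$, where
\[
J_\kappa(\mu)=\tfrac12\|y-F\mu\|^2+\kappa\|\mu\|_{\TV}.
\]
When $\X\subset\R^d$, we write $|\cdot|$ for the Euclidean norm, $\Delta=\min_{j\ne l}|x_j-x_l|$ for the separation, and $Q_\tau=[-1/\tau,1/\tau]^d$. Hats denote Fourier transforms. The letters $c,C$ denote positive absolute constants, and $C_N$ depends only on $N$.

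\begin{assumption}[Kernel switch]\label{ass:switch}
The pivot $K$ is a kernel of positive type whose RKHS $\HH_K$ is contained in that of $\Kmod$, and the inclusion has norm at most $\Cs$.
\end{assumption}

Each $f\in\HH_K$ is then of the form $\langle w,\varphi(\cdot)\rangle$ with $\|w\|\le\Cs\|f\|_{\HH_K}$. Hence, for every measure $h$,
\begin{equation}\label{eq:switch}
\Big|\int f\diff h\Big|\le\Cs\|f\|_{\HH_K}\|Fh\| .
\end{equation}
The assumption holds whenever $\Cs^2\Kmod-K$ is of positive type \citep{Aro}.

\subsection{Error bounds under local positive curvature}

Let $K$ be smooth with $K(x,x)=1$. Measure distances and the covariant derivatives $K^{(i,j)}$ in the Fisher--Rao metric $\mathfrak g=\nabla_1\nabla_2K(x,x)$. Suppose that $B_{ij}=\sup\|K^{(i,j)}\|$ is finite for $i,j\le2$ and $i+j\le3$, and set $B_i=1+B_{0i}+B_{1i}$. The LPC with parameters $(s,\Delta_0,r_0,\bar\varepsilon_0,\bar\varepsilon_2)$ requires that $r_0<B_{02}^{-1/2}$, that $K\le1-2\bar\varepsilon_0$ at distances at least $r_0$, that $-K^{(0,2)}\succeq4\bar\varepsilon_2\mathfrak g$ at smaller distances, and that
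\begin{equation}\label{eq:lpc}
32\sum_{l=2}^s\|K^{(i,j)}(x_1,x_l)\|\le\min\Big(\frac{\bar\varepsilon_0}{B_0},\frac{2\bar\varepsilon_2}{B_2}\Big),\qquad i\le1,\ j\le2,
\end{equation}
for all $\Delta_0$-separated families.

Under the LPC and Assumption~\ref{ass:switch}, for a $\Delta_0$-separated target and a suitable $\kappa$, Theorem~1 of \citet{DGJ} bounds two quantities by a multiple of $\Cs\gamma\sqrt s/(\bar\varepsilon_2r^2)$. They are the mass of a near minimiser outside the balls of radius $r$ around the spikes, and its mass error on any one ball. The range is $r<\min(r_0,\sqrt{\bar\varepsilon_0/\bar\varepsilon_2})$. For the sinc-4 pivot $\Psi_\tau(x)=\prod_i\sinc^4(x_i/4\tau)$, their Theorem~3 verifies the LPC when
\begin{equation}\label{eq:old}
\Delta\ge147.77\,\tau s^{1/4}d^{7/4},
\end{equation}
and gives a range of $r$ of order $d^{-3/2}$.

\section{Mixture models at a bandwidth independent of the sparsity}\label{sec:mix}

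Let $\mu^0$ be a probability measure on $\X\subset\R^d$, and let $Z_1,\dots,Z_n$ be an i.i.d.\ sample from $\phi\star\mu^0$, for a known density $\phi$. Up to normalisation, the Supermix estimator of \citet{DGMM} is the following BLASSO. The space $\mathcal F$ is $L^2$ of the uniform probability on $Q_\tau$, the operator is $F\mu=\hat\phi\hat\mu$, and $y(\omega)=n^{-1}\sum_ie^{-\imath\omega\cdot Z_i}$.

\begin{proposition}[Guarantees for Supermix]\label{prop:mix}
Let $\tau\le\Delta/(25\sqrt d)$ and $\alpha\in(0,1)$, and suppose that $\hat\phi$ does not vanish on $Q_\tau$. Set
\[
\gamma=\frac{1+\sqrt{2\log(1/\alpha)}}{\sqrt n},\qquad
\Cs=\frac{10^{d/2}}{\min_{Q_\tau}|\hat\phi|},\qquad
\kappa=\frac{\gamma}{2\Cs\sqrt s}.
\]
With probability at least $1-\alpha$, every near minimiser satisfies \eqref{eq:bl1} and \eqref{eq:bl2} below.
\end{proposition}

\begin{proof}
The vector $y$ is an average of $n$ independent unit vectors with mean $F\mu^0$. Thus $\E\|y-F\mu^0\|\le n^{-1/2}$, and the bounded differences inequality gives the noise level. The model has spectral density $(\tau/2)^d|\hat\phi|^2$ on $Q_\tau$. Apply Theorem~\ref{thm:band}.
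\end{proof}

\begin{remark}[Gaussian components]
For standard Gaussian $\phi$, the errors on the weights and on the local first moments are of order $10^{d/2}e^{Cd^2/\Delta^2}\sqrt{s/n}$ (the latter in units of $\tau$). With a bandwidth restricted by \eqref{eq:old}, the exponential factor is $\exp(Cs^{1/2}d^{9/2}/\Delta^2)$ instead. For equal weights and $d=O(\log s)$, polynomially many samples therefore suffice when $\Delta\ge c\,d/\sqrt{\log s}$. \citet{QG} proved that this order of separation is necessary when $d=O(\log s/\log\log s)$.
\end{remark}

\section{Spectral pivots, optimal separation and sharpness}\label{sec:main}

\subsection{Assumptions}

The following condition takes the place of the LPC and of the separation.

\begin{assumption}[Spectral pivot]\label{ass:spec}
The pivot is $K=k^N$, where $N\ge3$ is an integer and $k$ is a continuous real kernel of positive type with $k(x,x)=1$. Moreover $K\ge-1/2$, and
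\[
G:=\big(k(x_j,x_l)\big)_{j,l\le s}\succeq\lambda I\qquad\text{for some }\lambda>2/N .
\]
We set $\varepsilon=1-2/(N\lambda)$.
\end{assumption}

The condition $K\ge-1/2$ is automatic if $N$ is even or $k\ge0$. It only prevents $\delta_x$ from being confused with some $-\delta_{x'}$.

Write $K_x=K(x,\cdot)$ and define the pseudo-distance
\[
\dd(x,x')=\min_\pm\|K_x\pm K_{x'}\|_{\HH_K}=\sqrt{2-2|K(x,x')|}.
\]
Put $\dd_j(x)=\dd(x,x_j)$ and $\dd_S=\min_j\dd_j$. For $0<r\le1/2$, \emph{near regions of radius $r$} are any Borel sets with
\[
\{\dd_j\le r\}\subset\Near_j\subset\{\dd_j\le1/2\},
\]
and the far region is $\Far=\X\setminus\bigcup_j\Near_j$. This freedom allows Euclidean or Fisher--Rao balls in the examples. For $j\ne l$ we have $|K(x_j,x_l)|\le(1-\lambda)^N\le e^{-2}$, so $\dd(x_j,x_l)>1$. The near regions are therefore disjoint. On $\Near_j$ we have $\dd_S=\dd_j$ and $K_{x_j}>0$.

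\subsection{Main theorem}

\begin{theorem}[BLASSO error bounds without the LPC]\label{thm:main}
Suppose that Assumptions~\ref{ass:switch} and~\ref{ass:spec} hold. Let $\kappa=c_\kappa\gamma/\sqrt s$ with $c_\kappa>0$, and set
\[
\Err=\frac{(1+2\Cs c_\kappa)^2}{2c_\kappa}\cdot\frac{\gamma\sqrt s}{\varepsilon}.
\]
Every near minimiser $\mu$ satisfies $\int\dd_S^2\diff|\mu|\le2\Err$. For all near regions of radius $r\le1/2$, we have:
\begin{itemize}
\item Control of the far region:
\begin{equation}\label{eq:far}
|\mu|(\Far)\le2\Err/r^2 .
\end{equation}
\item Joint control of the near regions:
\begin{equation}\label{eq:near}
\sum_{j=1}^s|\mu(\Near_j)-a_j|\le4\Err/r^2 .
\end{equation}
\item Control of the local kernel means:
\begin{equation}\label{eq:mean}
\sum_{j=1}^s\Big\|\int_{\Near_j}K_x\diff\mu(x)-a_jK_{x_j}\Big\|_{\HH_K}\le C_N\Err/r^2 .
\end{equation}
\item Detection level: every Borel set $A$ with $|\mu|(A)>2\Err/r^2$ meets a near region.
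\end{itemize}
\end{theorem}

The proof is in Appendices~\ref{app:cert} and~\ref{app:main}. The best tuning is $c_\kappa=1/(2\Cs)$, which gives $\Err=4\Cs\gamma\sqrt s/\varepsilon$.

\begin{remark}[Meaning of the assumption]
The inequality $G\succeq\lambda I$ says exactly that least squares with kernel $k$ and \emph{known} support amplifies the noise by at most $\lambda^{-1/2}$. Whenever this oracle is stable, the BLASSO with kernel $k^N$ is stable for $N>2/\lambda$. For band-limited kernels, this multiplies the cut-off frequency by $N$.
\end{remark}

\subsection{Separation conditions independent of the sparsity}

\begin{lemma}\label{lem:gram}
Let $k\ge0$ be an even function on $\R^d$ with $k(0)=1$, such that $(L-|x|^2)k(x)$ is of positive type. If $\Delta^2>L$, then $G=(k(x_j-x_l))$ satisfies $\|G-I\|_{\mathrm{op}}\le L/(\Delta^2-L)$.
\end{lemma}

\begin{proof}
For $b\in\R^s$,
\[
0\le\sum_{j,l}|b_j||b_l|\big(L-|x_j-x_l|^2\big)G_{jl}\le L|b|^2-(\Delta^2-L)\sum_{j\ne l}|b_j||b_l|G_{jl}.
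\]
The last sum is at least $|b^\top(G-I)b|$.
\end{proof}

For $N=3$, the eigenvalue condition thus holds when $\Delta^2>4L$. When $\Delta^2\ge7L$, it holds with $\lambda=5/6$ and $\varepsilon=1/5$.

\begin{theorem}[Translation-invariant models]\label{thm:band}
Let $\X\subset\R^d$ and $\Kmod(x,x')=\int e^{\imath\omega\cdot(x-x')}\diff\nu(\omega)$, where $\nu$ dominates $m>0$ times Lebesgue measure on $Q_\tau$. If
\[
\Delta>6\pi\tau\sqrt d,
\]
then Assumptions~\ref{ass:switch} and~\ref{ass:spec} hold with $N=3$ and $\Cs=\sqrt{(5\tau)^d/m}$, for a pivot that depends only on $\tau$ and~$d$.

Suppose further that $\Delta\ge25\tau\sqrt d$ and $\kappa=\gamma/(2\Cs\sqrt s)$. Let $\mathcal B_j(r)=\{x:|x-x_j|\le r\tau\}$. Then every near minimiser satisfies, for all $0<r\le1$,
\begin{align}
|\mu|\Big(\X\setminus\bigcup_j\mathcal B_j(r)\Big)+\sum_j|\mu(\mathcal B_j(r))-a_j|&\le C\,\Cs\frac{\gamma\sqrt s}{r^2},\label{eq:bl1}\\
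\sum_j\Big|\int_{\mathcal B_j(1)}(x-x_j)\diff\mu(x)\Big|&\le C\tau\,\Cs\gamma\sqrt s .\label{eq:bl2}
\end{align}
\end{theorem}

If all $|a_j|$ exceed $2C\Cs\gamma\sqrt s$, the barycentres $\bar x_j$ of $\mu$ on the balls $\mathcal B_j(1)$ satisfy $\sum_j|a_j||\bar x_j-x_j|\le2C\tau\Cs\gamma\sqrt s$.

\begin{proposition}[Other pivots]\label{prop:other}
Assumption~\ref{ass:spec} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $K(x,x')=e^{-|x-x'|^2/2}$ and $\Delta^2\ge\min(21d,6\log(6s))$, with $\varepsilon=1/5$.
\item[(ii)] $K(x,x')=\prod_i\sech(x_i-x_i')$ and $\Delta\ge12\sqrt d$, with $\varepsilon=1/5$. This is the Laplace transform kernel $\prod_i2\sqrt{t_it_i'}/(t_i+t_i')$ in the coordinates $t_i=e^{2x_i}$.
\item[(iii)] $\X=\R^d/\mathbb Z^d$ and $\Delta>3\sqrt d/f_c$, for a translation-invariant pivot with frequencies in $\{n:\|n\|_\infty\le f_c\}$.
\item[(iv)] $K=\Psi_\tau$ and $\min_{j\ne l}\|x_j-x_l\|_\infty\ge24\pi\tau d$, with $\varepsilon=1/4$.
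\end{enumerate}
\end{proposition}

Both results are proved in Appendix~\ref{app:band}.

\subsection{The sinc-4 pivot}

Condition \eqref{eq:old} implies the hypothesis of Proposition~\ref{prop:other}(iv) for all $s$ and $d$. Also, Fisher--Rao balls of radius $r\le1/2$ are near regions of radius $0.9r$, by \eqref{eq:compare} below. Up to absolute factors, Theorem~\ref{thm:main} therefore contains the sinc-4 case of the main theorem of \citet{DGJ}, with the same $\Cs$. A separate argument brings this pivot down to the optimal order of separation.

\begin{theorem}\label{thm:sinc}
The kernel $\Psi_\tau$, whose Fisher--Rao distance is $|x-x'|/(2\sqrt3\tau)$, satisfies the LPC with
\[
r_0=2/5,\qquad\bar\varepsilon_0=1/27,\qquad\bar\varepsilon_2=0.19,\qquad\Delta_0=\min\big(9000\sqrt d,\ 80s^{1/4}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:sinc}. This theorem can replace Theorem~3 of \citet{DGJ} wherever the LPC is the required input, in particular in their analysis of sketching.

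\subsection{Sharpness}

\begin{theorem}[Necessity of the order $\tau\sqrt d$]\label{thm:lower}
Let $0<\Delta\le\frac34\tau\sqrt d$ and $A>0$. For arbitrarily large $s$ there are probability measures $\mu^+,\mu^-$ on $\R^d$ with disjoint supports, whose union is a $\Delta$-separated set of $s$ points, such that
\[
\sup_{Q_\tau}|\hat\mu^+-\hat\mu^-|\le s^{-A}.
\]
\end{theorem}

Suppose that $\|Fh\|\le\sup_{Q_\tau}|\hat h|$, as in Section~\ref{sec:mix}. Then one observation is compatible with both targets at noise level $s^{-A}$. For $r\tau<\Delta/2$, the left-hand side of \eqref{eq:bl1} is at least $1/2$ for one of them, whatever $\mu$ is. So no estimator satisfies \eqref{eq:bl1} on all compact domains, even with a constant that is polynomial in $s$ and arbitrary in $d$.

\begin{proposition}[Sharpness of Theorem~\ref{thm:main}]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] The order $\gamma\sqrt s/r^2$ in \eqref{eq:far} is attained for all $s$, all $d$ and all small $r$, with $\Cs=1$ and $\varepsilon=1/5$.
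\item[(ii)] Let $N\ge1$ and $0<\lambda\le\min(1,4^{1/N}-1)$, or let $N=3$ and $0<\lambda<2/3$. There are $r>0$ and problems with $\Kmod=k^N\ge-1/2$ and $\lambda_{\min}(G)=\lambda$ in which $|\mu|(\dd_S>r)/(\gamma\sqrt s)$ is arbitrarily large, for a measure $\mu$ that is a near minimiser for every $\kappa$.
\end{enumerate}
\end{proposition}

Thus powers $N\le2$ fail even when $G=I$, and the threshold $2/3$ is exact for $N=3$. Since $4^{1/N}-1\ge(2\log2)/N$, the threshold $2/N$ is always sharp within a factor $\log2$. The proofs are in Appendix~\ref{app:lower}.

\section{Conclusion and perspectives}

For pivots that are powers, one eigenvalue controls the stability of the BLASSO. This yields the optimal order $\tau\sqrt d$ for the separation with low-pass data, uniformly in the number of spikes. Proposition~\ref{prop:sharp} shows that an eigenvalue condition alone cannot suffice for general pivots. For an LPC pivot without a suitable root, the theorem of \citet{DGJ} is not implied by ours. We have not determined the best constant between $3/4$ and $6\pi$, nor the exact eigenvalue threshold for $N\ge4$.

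\appendix

\section{Proofs of the main results}

\subsection{Existence of explicit pivot certificates}\label{app:cert}

We work under Assumption~\ref{ass:spec}. Let $H$ be the RKHS of $k$. Let $v(x)=k(x,\cdot)$, a unit vector of $H$, and $v_j=v(x_j)$. The space $\HH_K$ consists of the functions $x\mapsto\langle T,v(x)^{\otimes N}\rangle$ with $T\in H^{\otimes N}$. The norm of such a function is the least norm of a tensor $T$ representing it \citep{Aro}.

The Lagrange functions $u_j=\sum_l(G^{-1})_{jl}v_l$ satisfy $u_j(x_l)=\delta_{jl}$. Their Gram matrix is $G^{-1}\preceq\lambda^{-1}I$, so
\begin{equation}\label{eq:bessel}
\sum_j\langle u_j,h\rangle^2\le\lambda^{-1}\|h\|^2\qquad(h\in H).
\end{equation}
With $\theta=2/N$, define
\[
z_j=\frac{v_j-\theta u_j}{1-\theta},\qquad p_j(x)=u_j(x)^2\,z_j(x)^{N-2}.
\]
Then $p_j(x_l)=\delta_{jl}$.

\begin{proposition}\label{prop:cert}
The functions $p_j$ have the following properties.
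\begin{enumerate}
\item[(a)] $\sum_j|p_j|\le1-\frac\varepsilon2\dd_S^2$ on $\X$.
\item[(b)] $\|\sum_jb_jp_j\|_{\HH_K}\le2|b|$ for all $b\in\R^s$.
\item[(c)] $|1-p_l|+\sum_{j\ne l}|p_j|\le5\dd_l^2$ wherever $K_{x_l}\ge0$.
\item[(d)] For all $f_1,\dots,f_s$ in the unit ball of $\HH_K$, there is $g\in\HH_K$ with $\|g\|_{\HH_K}\le C_N\sqrt s$ and $|g-f_l|\le C_N\dd_l^2$ on $\X$ for every $l$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
Fix $x$ and $j$. Put $U=\sum_lu_l(x)^2$, $t=v_j(x)$, $z=z_j(x)$ and $h=v(x)-zv_j$. Since $t-\theta u_j(x)=(1-\theta)z$,
\[
\|h\|^2-\theta\sum_l\langle u_l,h\rangle^2
=1-2zt+z^2-\theta\big(U-2zu_j(x)+z^2\big)
=1-\theta U-(1-\theta)z^2 .
\]
By \eqref{eq:bessel}, the left-hand side is at least $\varepsilon\|h\|^2\ge\varepsilon(1-t^2)$. The weighted arithmetic-geometric mean inequality gives
\[
U^\theta(z^2)^{1-\theta}\le\theta U+(1-\theta)z^2\le1-\varepsilon+\varepsilon t^2 .
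\]
Raise this to the power $N/2=1/\theta$ and use convexity:
\[
U|z_j(x)|^{N-2}\le1-\varepsilon+\varepsilon|t|^N=1-\tfrac\varepsilon2\dd_j(x)^2 .
\]
If $U>0$, average over $j$ with weights $u_j(x)^2/U$. If $U=0$, all $p_j(x)$ vanish, and the claim holds because $\dd_S^2\le2$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $e_j'\in\R^s$ with Gram matrix $I-\theta G^{-1}\succeq0$. In $H\oplus\R^s$, put
\[
e_j=\sqrt\theta\,u_j\oplus e_j',\qquad w_j=\frac{v_j-\sqrt\theta\,e_j}{\sqrt{1-\theta}} .
\]
The $e_j$ are orthonormal and $\langle e_j,v_l\rangle=\sqrt\theta\,\delta_{jl}$. Hence each $w_j$ is a unit vector orthogonal to every $e_l$. The projections of $e_j$ and $w_j$ onto $H$ are $\sqrt\theta\,u_j$ and $\sqrt{1-\theta}\,z_j$.

For a two-element set $I\subset\{1,\dots,N\}$, let $T_{j,I}$ be the tensor with $e_j$ in the slots of $I$ and $w_j$ in the other slots. The whole family $(T_{j,I})_{j,I}$ is orthonormal. Let $T_j$ be the projection onto $H^{\otimes N}$ of
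\[
\frac{1}{\binom N2\,\theta(1-\theta)^{(N-2)/2}}\sum_IT_{j,I}.
\]
Then $\langle T_j,h^{\otimes N}\rangle=\langle u_j,h\rangle^2\langle z_j,h\rangle^{N-2}$ for $h\in H$, so $T_j$ represents $p_j$. Moreover,
\[
\Big\|\sum_jb_jT_j\Big\|^2\le\frac{|b|^2}{\binom N2\theta^2(1-\theta)^{N-2}} .
\]
The inequality $\log(1+u)\le u/\sqrt{1+u}$ at $u=2/(N-2)$ gives $(1-\theta)^{N-2}\ge e^{-2\sqrt{1-2/N}}\ge e^{-2+2/N}$. So the denominator is at least $2(1-1/N)e^{-2+2/N}\ge2e^{-2}>1/4$.
\end{proof}

For the last two properties we use a Taylor expansion in $H$. Let $T\in H^{\otimes N}$ represent $f$, and fix $l$. For $w\perp v_l$, the terms of degree at most one in $w$ of $\langle T,(tv_l+w)^{\otimes N}\rangle$ are
\[
\alpha t^N+t^{N-1}\langle\xi,w\rangle,\qquad\text{where }\xi\perp v_l,\quad|\alpha|\le\|T\|,\quad\|\xi\|\le\sqrt N\|T\| .
\]
We call $(\alpha,\xi)$ the jet of $T$ at $v_l$. We claim that
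\begin{equation}\label{eq:taylor}
\big|f(x)-\alpha v_l(x)^N-v_l(x)^{N-1}\xi(x)\big|\le\|T\|\,\dd_l(x)^2 .
\end{equation}
Indeed, write $v(x)=tv_l+w$, and let $R$ be the sum of the terms of $v(x)^{\otimes N}$ with at least two factors $w$. By orthogonality, $\|R\|^2$ is the probability of at least two successes in $N$ independent trials with success probability $1-t^2$. Conditioning on the time of the first success bounds this by $(1-t^{2N})^2\le4(1-|t|^N)^2=\dd_l(x)^4$. This proves \eqref{eq:taylor}.

\begin{proof}[Proof of (c)]
For $w\perp v_l$ and $\sigma=\langle u_l,w\rangle$,
\[
\langle T_l,(tv_l+w)^{\otimes N}\rangle=(t+\sigma)^2\Big(t-\frac{2\sigma}{N-2}\Big)^{N-2}.
\]
The terms linear in $\sigma$ cancel, so the jet of $T_l$ at $v_l$ is $(1,0)$. As $\|T_l\|\le2$, \eqref{eq:taylor} gives $|p_l-K_{x_l}|\le2\dd_l^2$. Where $K_{x_l}\ge0$, it follows that $1-p_l\le\frac52\dd_l^2$. Finally, (a) gives $0\le\sum_{j\ne l}|p_j|\le1-p_l$.
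\end{proof}

\begin{proof}[Proof of (d)]
Represent $f_j$ by a tensor of norm at most one, with jet $(\alpha_j,\xi_j)$ at $v_j$. Set
\[
q_j=u_j^2z_j^{N-3}\xi_j,\qquad g=\sum_j(\alpha_jp_j+q_j).
\]
The norms in $H$ of $u_j$, $z_j$ and $\xi_j$ are at most $C_N$, and hence so are their uniform norms. Since $G^{-1}\preceq\lambda^{-1}I$, we have $\|\sum_ju_j\otimes t_j\|^2\le\lambda^{-1}\sum_j\|t_j\|^2$ for all tensors $t_j$. Together with (b), this gives $\|g\|_{\HH_K}\le C_N\sqrt s$.

The product tensor representing $q_l$ has jet $(0,\xi_l)$ at $v_l$. Thus $|\alpha_lp_l+q_l-f_l|\le C_N\dd_l^2$ by \eqref{eq:taylor}. The remaining terms of $g(x)$ are bounded by $C_N\sum_{j\ne l}u_j(x)^2$. By \eqref{eq:bessel} applied to $v(x)-v_l(x)v_l$, this sum is at most $\lambda^{-1}(1-v_l(x)^2)\le N\dd_l(x)^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $h=\mu-\mu^0$, $\rho=\|y-F\mu\|$ and $A=2\Cs\sqrt s$. Put
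\[
\eta=\sum_j\sign(a_j)p_j,\qquad D=\|\mu\|_{\TV}-\int\eta\diff\mu,\qquad W=\int\dd_S^2\diff|\mu| .
\]
Proposition~\ref{prop:cert}(a) gives $D\ge\varepsilon W/2$. By (b) and \eqref{eq:switch},
\[
\|\mu\|_{\TV}-\|\mu^0\|_{\TV}=D+\int\eta\diff h\ge D-A(\rho+\gamma).
\]
The inequality $J_\kappa(\mu)\le J_\kappa(\mu^0)$ therefore implies
\[
\tfrac12(\rho-\kappa A)^2+\kappa D\le\tfrac12(\gamma+\kappa A)^2=\kappa\varepsilon\Err .
\]
It follows that $W\le2\Err$, which gives \eqref{eq:far} and the detection level. It also follows that $\|Fh\|\le\rho+\gamma\le2(\gamma+\kappa A)$, so
\begin{equation}\label{eq:pred}
A\|Fh\|\le2(\gamma+\kappa A)^2/\kappa\le4\Err .
\end{equation}

Next, let $b_j=\sign(\mu(\Near_j)-a_j)$ and $g=\sum_jb_jp_j$. Then
\[
\sum_j|\mu(\Near_j)-a_j|=\int g\diff h+\int\Big(\sum_jb_j\mathbf 1_{\Near_j}-g\Big)\diff\mu .
\]
The first term is at most $4\Err$, by \eqref{eq:switch} and \eqref{eq:pred}. The second integrand is bounded by $5\dd_S^2$ on the near regions, by (c), and by $1\le\dd_S^2/r^2$ on $\Far$. As $r\le1/2$, the total is at most $4\Err+2\Err\max(5,r^{-2})\le4\Err/r^2$. This is \eqref{eq:near}.

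Finally, the left-hand side of \eqref{eq:mean} equals $\sum_j\big(\int_{\Near_j}f_j\diff\mu-a_jf_j(x_j)\big)$ for some $f_j$ in the unit ball of $\HH_K$. Take $g$ from (d). It satisfies $g(x_j)=f_j(x_j)$ and $|g|\le C_N$. The sum equals
\[
\int g\diff h+\int\Big(\sum_jf_j\mathbf 1_{\Near_j}-g\Big)\diff\mu\le C_NA\|Fh\|+C_NW/r^2\le C_N\Err/r^2 .
\]
This completes the proof.\qed

\subsection{Proofs of Theorem~\ref{thm:band} and Proposition~\ref{prop:other}}\label{app:band}

The hypothesis of Lemma~\ref{lem:gram} tensorises. Suppose that $k_1\ge0$ and $(L_1-t^2)k_1(t)$ are of positive type on $\R$, with $k_1(0)=1$. Then $k(x)=\prod_ik_1(x_i)$ satisfies the hypothesis with $L=dL_1$, since
\[
(L-|x|^2)k(x)=\sum_i(L_1-x_i^2)k_1(x_i)\prod_{i'\ne i}k_1(x_{i'}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:band}]
\emph{The pivot.} Consider Ingham's function
\[
\beta(t)=\frac\pi4\int_{-1}^1\cos(\pi w/2)e^{\imath wt}\diff w=\frac{\cos t}{1-4t^2/\pi^2}.
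\]
Both $\beta^2$ and $(\pi^2/4-t^2)\beta(t)^2=\frac{\pi^2}4\beta(t)\cos t$ are of positive type. Hence $k(x)=\prod_i\beta(x_i/6\tau)^2$ satisfies Lemma~\ref{lem:gram} with $L=9\pi^2\tau^2d$. Take $K=k^3$. The condition $\Delta^2>4L$ reads $\Delta>6\pi\tau\sqrt d$, and $\Delta\ge25\tau\sqrt d$ implies $\Delta^2\ge7L$.

We have $K(x)=\E e^{\imath\omega\cdot x}$, where the coordinates of $\omega$ are i.i.d. Each is a sum of six independent symmetric variables that are bounded by $1/(6\tau)$ and have density at most $3\pi\tau/2$. So $\omega\in Q_\tau$ and its density is at most $(5\tau)^d$. Thus $m^{-1}(5\tau)^d\Kmod-K$ is of positive type, which proves the first part.

\emph{Euclidean balls.} Since $\beta''(0)<0$, $|\beta|<1$ away from $0$, and $\beta(t)=O(t^{-2})$, we have $\beta(t/6)^6\le(1+ct^2)^{-1}$. Hence $K(x)\le(1+c|x|^2/\tau^2)^{-1}$. Also $2-2K(x)\le\E(\omega\cdot x)^2\le|x|^2/(6\tau^2)$. Therefore
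\begin{equation}\label{eq:eucl}
c\min\big(1,|x-x'|/\tau\big)\le\dd(x,x')\le|x-x'|/(\sqrt6\,\tau).
\end{equation}
The balls $\mathcal B_j(r)$ with $r\le1$ are thus near regions of radius $cr/2$. Now \eqref{eq:bl1} follows from \eqref{eq:far} and \eqref{eq:near}.

\emph{First moments.} Let $\sigma^2=\E\omega_1^2$, so that $\sigma\tau$ is an absolute constant. For unit vectors $\zeta_j\in\R^d$, the functions
\[
f_j(x)=\sigma^{-1}\E\big[(\omega\cdot\zeta_j)\sin(\omega\cdot(x-x_j))\big]
\]
lie in the unit ball of $\HH_K$ and vanish at $x_j$. The coordinates of $\tau\omega$ are independent, centred and bounded by one, so $\E(\tau\omega\cdot\zeta)^4\le3|\zeta|^4$. Using $|\sin u-u|\le|u|^3/6$ and \eqref{eq:eucl}, we obtain on $\mathcal B_j(1)$
\[
|f_j(x)-\sigma\zeta_j\cdot(x-x_j)|\le C|x-x_j|^3/\tau^3\le C\dd_S(x)^2 .
\]
Combine \eqref{eq:mean} with $\int\dd_S^2\diff|\mu|\le2\Err$, and optimise over the $\zeta_j$. This gives \eqref{eq:bl2}.
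\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:other}]
For (i) and (ii), take $N=3$. Suppose that a rapidly decreasing $k_1$ has spectral density $\nu_1>0$ with $-(\log\nu_1)''\le L_1$. Then $(L_1-t^2)k_1$ has spectral density $L_1\nu_1+\nu_1''\ge0$, so it is of positive type.

(i) For $k_1(t)=e^{-t^2/6}$ we may take $L_1=3$, so $7L=21d$. If instead $\Delta^2\ge6\log(6s)$, the off-diagonal row sums of $G$ are at most $1/6$.

(ii) For $k_1=\sech^{1/3}$,
\[
\nu_1(w)\propto\big|\Gamma(\tfrac16+\tfrac{\imath w}2)\big|^2\propto\prod_{n\ge0}\Big(1+\frac{w^2}{(2n+1/3)^2}\Big)^{-1}.
\]
Hence $-(\log\nu_1)''\le2\sum_{n\ge0}(2n+1/3)^{-2}<19$, and $7\cdot19d\le144d$.

(iii) Take $k$ and $L$ from the preceding proof, with $\tau=1/(2\pi f_c)$. Periodise $k$ and $(L-|x|^2)k$ over $\mathbb Z^d$ and divide both by $\sum_nk(n)$. This gives kernels $\tilde k\ge0$ and $M$ of positive type on the torus. We have $\tilde k(0)=1$, $M(0)\le L$, and $M\le-(\Delta^2-L)\tilde k$ at distance at least $\Delta$ from $0$. The proof of Lemma~\ref{lem:gram} uses only these properties. By Poisson summation, $\tilde k^3$ has the stated frequencies.

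(iv) Take $N=4$. The root $k$ has uniform spectral measure on $I^d$, where $I=[-1/4\tau,1/4\tau]$. Let $q=24\pi\tau d$. Selberg's functions \citep{Vaa} are integrable functions $M^-\le\mathbf 1_I\le M^+$ with integrals $|I|\mp2\pi/q$, respectively, whose Fourier transforms vanish outside $(-q,q)$. By telescoping,
\[
\mathbf 1_{I^d}(\omega)\ge\prod_iM^+(\omega_i)-\sum_i(M^+-M^-)(\omega_i)\prod_{i'\ne i}M^+(\omega_{i'}).
\]
Integrate this against $|I|^{-d}|\sum_jb_je^{\imath\omega\cdot x_j}|^2$. The off-diagonal terms on the right vanish. With $\delta=2\pi/(q|I|)=1/(6d)$, we get $\lambda_{\min}(G)\ge(1+\delta)^{d-1}(1+\delta-2d\delta)\ge2/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sinc}}\label{app:sinc}

The LPC is invariant under scaling, so take $K(x)=\prod_i\sinc^4x_i$. Then $\mathfrak g=\frac43I$. Write $\|x\|_{\mathfrak g}^2=\frac43|x|^2$.

\paragraph{Curvature.}
We have $K(x)=\E\cos(\omega\cdot x)$, where $\omega\cdot\zeta$ is a sum of independent centred uniform variables. Thus $\E(\omega\cdot\zeta)^2=\|\zeta\|_{\mathfrak g}^2$ and $\E(\omega\cdot\zeta)^4\le3\|\zeta\|_{\mathfrak g}^4$. By H\"older's inequality, $B_{ij}\le1$ for $i+j\le2$ and $B_{ij}\le3$ for $i+j=3$. So $B_0\le3$ and $B_2\le5$. For $\|\zeta\|_{\mathfrak g}=1$ and $\|x\|_{\mathfrak g}\le2/5$,
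\[
-\nabla^2K(x)[\zeta,\zeta]=\E\big[(\omega\cdot\zeta)^2\cos(\omega\cdot x)\big]\ge1-\tfrac32\|x\|_{\mathfrak g}^2\ge4\cdot0.19 .
\]
Next, $\sinc^2a\le(1+a^2/3)^{-1}$ on $\R$. This is clear for $|a|\ge\pi$. For $0<|a|<\pi$ it follows from $\sin^{-2}a-a^{-2}=\sum_{n\ne0}(a-n\pi)^{-2}\ge1/3$. Consequently
\begin{equation}\label{eq:compare}
1-\tfrac12\|x\|_{\mathfrak g}^2\le K(x)\le\big(1+\tfrac12\|x\|_{\mathfrak g}^2\big)^{-1},
\end{equation}
and $K\le1-2/27$ when $\|x\|_{\mathfrak g}\ge2/5$. The right-hand side of \eqref{eq:lpc} is at least $1/81$.

\paragraph{An envelope for the derivatives.}
For real $a,b$, the preceding bound on $\sinc$ gives
\[
\Big(1+\frac{a^2}3\Big)|\sinc(a+\imath b)|^2\le\frac{a^2(1+\frac13\sinh^2b)+\sinh^2b}{a^2+b^2}\le\cosh^2b\le e^{b^2}.
\]
Also $1+t^2/6\le(1+(t+u)^2/3)e^{u^2}$ for real $t,u$. Put $\psi(t)=(1+t^2/6)^{-2}$ and $\bar K(x)=\prod_i\psi(x_i)$. We obtain $|K(x+z)|\le e^{2|z|^2}\bar K(x)$ for $x\in\R^d$ and $z\in\mathbb C^d$. Apply Cauchy's estimate, with radius $1/3$ along each of at most three unit directions. Since $\mathfrak g\succeq I$,
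\[
\|K^{(i,j)}(x,x')\|\le27e^2\bar K(x-x')\le200\,\bar K(x-x'),\qquad i+j\le3 .
\]
It remains to show that $\Sigma:=\sum_{l\ge2}\bar K(x_l-x_1)$ is at most $1/(32\cdot200\cdot81)$, a number larger than $1.9\cdot10^{-6}$.

\paragraph{Packing.}
Let $\delta=\frac{\sqrt3}2\Delta_0$, so that the points are $\delta$-separated in the Euclidean norm. Suppose first that $\Delta_0=80s^{1/4}$. Since $\bar K(x)\le36|x|^{-4}$, we get $\Sigma\le36s/\delta^4<1.6\cdot10^{-6}$.

Suppose now that $\Delta_0=9000\sqrt d$. Let $Y$ have i.i.d.\ coordinates in $4\mathbb Z$, with $\mathbb P(Y_i=4n)=\psi(4n)$ for $n\ne0$ and the remaining mass at $0$. As $\psi(t)\le36t^{-4}$, this is well defined, and $\E Y_i=0$, $\E Y_i^2<8$.

Given $x\in\R^d$, consider the following event: for each $i$ with $|x_i|\ge4$, the variable $Y_i$ equals $x_i$ rounded towards zero to a multiple of $4$. This event has probability at least $\bar K(x)$. Conditionally on it, $|Y-x|^2$ has mean at most $24d$. By Markov's inequality,
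\[
\mathbb P\big(|Y-x|<\delta/2\big)\ge\big(1-96d/\delta^2\big)\bar K(x).
\]
For $x=x_l-x_1$ with $l=1,\dots,s$, the events on the left are disjoint. Hence $(1-96d/\delta^2)(1+\Sigma)\le1$, that is, $\Sigma\le96d/(\delta^2-96d)<1.6\cdot10^{-6}$.\qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:sharp}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Scale so that $\tau=1$. A ball of radius $\Delta$ has volume at most $(2\pi e\Delta^2/d)^{d/2}\le3.1^d$. For large $R$, a maximal $\Delta$-separated subset of $\R^d/R\mathbb Z^d$ therefore has at least $(R/3.1)^d$ points. The number of frequencies $\xi\in(2\pi/R)\mathbb Z^d$ with $\|\xi\|_\infty\le1.01$ is at most $(1+1.01R/\pi)^d$, which is smaller when $R$ is large. Fix such an $R$.

This set of frequencies is symmetric. For a real measure, the vanishing of the corresponding Fourier coefficients thus imposes one real condition per frequency. Hence there is a nonzero real periodic measure $h$ with $\Delta$-separated support and Fourier series $\sum_\xi c_\xi e^{\imath\xi\cdot x}$, where the $c_\xi$ are bounded and vanish for $\|\xi\|_\infty\le1.01$.

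Take a real $\chi\in C_c^\infty(\R^d)$ equal to one near $0$, and let $h_T=\chi(\cdot/T)h$. For every $B>0$, uniformly on $Q_1$,
\[
\hat h_T(\omega)=T^d\sum_\xi c_\xi\,\hat\chi(T(\omega-\xi))=O(T^{-B}).
\]
The number $s$ of atoms of $h_T$ tends to infinity and is $O(T^d)$. Moreover $\|h_T\|_{\TV}\to\infty$, while the masses $m_\pm$ of its positive and negative parts differ by $\hat h_T(0)$. So $m_\pm\ge1$ for large $T$. Put $\mu^\pm=h_T^\pm/m_\pm$. Then $m_+(\mu^+-\mu^-)=h_T-\hat h_T(0)\mu^-$, and hence $\sup_{Q_1}|\hat\mu^+-\hat\mu^-|\le2\sup_{Q_1}|\hat h_T|$. Choose $B>Ad$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In each example $y=F\mu$ and $\|\mu\|_{\TV}\le\|\mu^0\|_{\TV}$, so $\mu$ is a near minimiser for every $\kappa$. The set $\X$ is the union of the two supports, and the $e_j$ are now coordinate vectors.

(i) Let $\Kmod$ be the pivot $K=k^3$ of Theorem~\ref{thm:band}, and let $\mu^0=\sum_j\delta_{x_j}$ with $\Delta\ge25\tau\sqrt d$. For $\rho\le1$, let $\mu$ split each atom equally between $x_j\pm2\rho\tau e_1$. Then $|\hat\mu-\hat\mu^0|\le2\rho^2|\hat\mu^0|$ on $Q_\tau$. Since $K\le k$, Lemma~\ref{lem:gram} gives $\|F\mu^0\|^2\le7s/6$. We may therefore take $\gamma=3\rho^2\sqrt s$. By \eqref{eq:eucl}, the whole mass $s=\gamma\sqrt s/(3\rho^2)$ of $\mu$ lies in $\{\dd_S>c\rho/2\}$.

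(ii) Work on the unit sphere of $\R^{s+1}$, with $k(x,x')=x\cdot x'$ and $F\delta_x=x^{\otimes N}$. Let $s=2n\ge4$ and
\[
x_j=\sqrt\lambda\,e_j+\sqrt{1-\lambda}\,e_0,
\]
so that $\lambda_{\min}(G)=\lambda$. Let half of the $a_j$ equal $1$ and half equal $-1$.

\emph{The case $\lambda\le4^{1/N}-1$.} For the $n(n-1)$ pairs $j<l$ with $a_j=a_l$, put $w_{jl}=\sqrt\lambda(e_j+e_l)+\sqrt{1-\lambda}\,e_0$. Let
\[
\mu=\frac{(1+\lambda)^{N/2}}{n-1}\sum_{j<l,\ a_j=a_l}a_j\,\delta_{w_{jl}/|w_{jl}|}.
\]
Since $(1+\lambda)^{N/2}\le2$, we have $n\le\|\mu\|_{\TV}\le s$. Expand
\[
w_{jl}^{\otimes N}=x_j^{\otimes N}+x_l^{\otimes N}-(1-\lambda)^{N/2}e_0^{\otimes N}+R_{jl},
\]
where $R_{jl}$ collects the terms containing both $e_j$ and $e_l$. The $R_{jl}$ are mutually orthogonal and have norm at most $2$. The multiples of $e_0^{\otimes N}$ cancel in $F\mu$, because the signs are balanced. Hence $\|F\mu-F\mu^0\|\le2\sqrt{n/(n-1)}\le3=:\gamma$.

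Here $k\ge0$ on $\X$, and each atom of $\mu$ has inner product at most $(1+\lambda)^{-1/2}$ with each $x_j$. So $|\mu|(\dd_S>r)\ge s/2$ for some $r>0$ independent of $s$. Let $s\to\infty$.

\emph{The case $N=3$, $\lambda<2/3$.} Identify $x^{\otimes3}$ with the cubic form $(x\cdot t)^3$. Let $\mu_\ell^\pm$ have weights $a_j$ at the points $\pm\sqrt\ell\,e_j+\sqrt{1-\ell}\,e_0$, so that $\mu^0=\mu_\lambda^+$. Then
\[
F\mu_\ell^\pm=\pm\ell^{3/2}\sum_ja_jt_j^3+3\ell\sqrt{1-\ell}\;t_0\sum_ja_jt_j^2\pm3\sqrt\ell(1-\ell)\,t_0^2\sum_ja_jt_j .
\]
Choose $b_\pm$ with $b_+-b_-=(3\lambda/2)^{3/2}$ and $b_++b_-=\frac{3\sqrt3}2\lambda\sqrt{1-\lambda}$. Both numbers lie in $(0,1)$, so $b:=|b_+|+|b_-|<1$. The form $F(\mu^0-b_+\mu_{2/3}^+-b_-\mu_{2/3}^-)$ is a bounded multiple of $\sqrt s\,t_0^2(\bar e\cdot t)$, where $\bar e=s^{-1/2}\sum_ja_je_j$.

The cubes of four distinct directions span the binary cubics. So this form equals $F\sigma$ for a measure $\sigma$ on four points of the circle through $e_0$ and $\bar e$, at fixed small angles from $e_0$, with $\|\sigma\|_{\TV}=O(\sqrt s)$. The measure $\mu=b_+\mu_{2/3}^++b_-\mu_{2/3}^-+\sigma$ satisfies $F\mu=F\mu^0$ and, for a large fixed $s$,
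\[
\|\mu\|_{\TV}\le bs+O(\sqrt s)<s .
\]
All the points used have $x\cdot e_0\ge1/\sqrt3$, so $k\ge-1/3$ on $\X$. The tensors $x_j^{\otimes3}$ are linearly independent and $\mu\ne\mu^0$, so $\mu$ has an atom outside $\{x_1,\dots,x_s\}$. Let $\gamma\to0$.
\end{proof}

\end{document}
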